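\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\An}{\mathbf{A}^{n,\mathrm{an}}_{k}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ko}{k^{\circ}}
\newcommand{\kt}{\tilde{k}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Optimal polynomial approximation of Berkovich spaces]{Optimal polynomial approximation of Berkovich spaces and definable types}
\author{Claude}
\date{Autonomous unpublished manuscript}

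\begin{abstract}
Over a maximally complete field, J.~Poineau attached to each point of an affine Berkovich space a set, cut out by finitely many inequalities, that computes the absolute values of the polynomials of degree at most~$d$. We show that the point may be replaced by a semi-norm which is only defined and multiplicative up to a degree~$D$. Over an algebraically closed field, in dimension~$n$, the best possible value is $D=\max(d,n(d-1))$. Over an arbitrary field, $D=(n+1)(d-1)+1$ suffices. This describes explicitly the truncations of Berkovich points and of stably dominated types.
\end{abstract}

\maketitle

\section*{Introduction}

A point of the affine space~$\An$ of V.~Berkovich~\cite{Be} is a multiplicative semi-norm on a polynomial ring. It is an infinite amount of data, subject to infinitely many conditions. For the line over an algebraically closed field, everything is decided in degree~$1$, since polynomials split. Nothing of the kind happens in higher dimension.

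J.~Poineau proposed to study such points one degree at a time. If~$k$ is maximally complete, he proved that the absolute values at a point~$x$ of the polynomials of degree at most~$d$ are their sup-norms on a set~$S_{x,d}$ defined by finitely many inequalities of degree at most~$d$ (\cite{Po}, theorem~2.2, which also treats compact sets). This result takes the point~$x$ as given. It does not tell which semi-norms in degree~$d$, or which sets, occur.

In this paper, we weaken the hypothesis as far as possible. We start from a semi-norm~$\nu$ on the polynomials of degree at most~$D$ and only ask that $\nu(PQ)=\nu(P)\nu(Q)$ when the product has degree at most~$D$. If~$k$ is algebraically closed and $D=\max(d,n(d-1))$, we prove that~$\nu$ agrees in degree at most~$d$ with a true point (theorem~\ref{thm:closed}). When~$k$ is also maximally complete, the conclusion of Poineau's theorem therefore holds for~$\nu$, and a single point of the Shilov boundary of the approximating set computes~$\nu$. The value of~$D$ is optimal for every~$n$, every~$d$ and every algebraically closed field (theorem~\ref{thm:sharp}). Over an arbitrary complete field, we obtain the same conclusions with $D=(n+1)(d-1)+1$ (theorem~\ref{thm:general}). We do not know the optimal value in that generality.

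The closest earlier results are model-theoretic. E.~Hrushovski and F.~Loeser proved that the truncations of stably dominated types form a definable set (\cite{HL}, \S\S~3.1 and~5.1), and E.~Hrushovski gave an effective description of it in~\cite{Hr}. By compactness, definability implies that some degree~$D$ works over algebraically closed fields. To our knowledge, no explicit one was known. In the last section, we deduce from our theorem a simple formula for this set.

The bound for arbitrary fields comes from a division theorem of Skoda type, in the spirit of L.~Ein and R.~Lazarsfeld~\cite{EL}. As in~\cite{HLS}, vanishing theorems are replaced by the Cohen--Macaulay property of absolute integral closures, due to M.~Hochster and C.~Huneke~\cite{HH} and B.~Bhatt~\cite{Bh2}. To reach the optimal bound, we cut by $n$~hypersurfaces only and use Hopf's lemma on bilinear maps.

\section{Approximation over an arbitrary field}

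Let $(k,|.|)$ be a complete non-Archimedean field, possibly trivially valued, with valuation ring~$\ko$ and residue field~$\kt$. Fix $n,d\ge1$. We denote by $k[\bT]_{\le m}$ the space of polynomials in $T_1,\dots,T_n$ of total degree at most~$m$. Setting $T_i=X_i/X_0$, we identify it with the part~$R_m$ of degree~$m$ of $R=k[X_0,\dots,X_n]$.

\begin{definition}
A \textbf{truncated point} of degree~$D$ is a map $\nu\colon k[\bT]_{\le D}\to\R_+$ that extends the absolute value of~$k$, satisfies the ultrametric inequality, and satisfies $\nu(PQ)=\nu(P)\nu(Q)$ whenever $\deg P+\deg Q\le D$.
\end{definition}

\begin{theorem}\label{thm:general}
Let~$\nu$ be a truncated point of degree $D=(n+1)(d-1)+1$. There exists $x\in\An$ such that
\[\forall P\in k[\bT]_{\le d},\ |P(x)|=\nu(P).\]
If~$k$ is maximally complete, the set
\[S_{\nu,d}=\bigcap_{P\in k[\bT]_{\le d}}\{|P|\le\nu(P)\}\]
is defined by finitely many of these inequalities, its sup-norm coincides with~$\nu$ on $k[\bT]_{\le d}$, and~$x$ may be chosen in its Shilov boundary.
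\end{theorem}

We will prove a dual statement. A form $P\in R_q$ acts on linear forms $\lambda\in R_{m+q}^*$ by $(P\lambda)(G)=\lambda(PG)$, so that $P\lambda\in R_m^*$.

\begin{proposition}\label{prop:general}
Let~$k$ be an algebraically closed non-trivially valued field, not necessarily complete, and let $D=(n+1)(d-1)+1$. Let $\Lambda_D\subset R_D^*$ and $\Lambda_{D-d}\subset R_{D-d}^*$ be non-zero finitely generated $\ko$-modules. Let $P_1,\dots,P_r$ span~$R_d$ and satisfy $P_j\Lambda_D=\Lambda_{D-d}$ for all~$j$. Then there exists $z\in k^{n+1}$ such that $|P_j(z)|=1$ for all~$j$.
\end{proposition}

\begin{proof}[Proof of theorem~\ref{thm:general}, assuming the proposition]
Let~$k'$ be an algebraically closed, maximally complete extension of~$k$ with $|k'|=\R_+$. For $m\le D$, let~$\Lambda_m$ be the set of $k$-linear maps $\lambda\colon R_m\to k'$ with $|\lambda|\le\nu$. It is the unit ball of a non-zero finite-dimensional normed $k'$-vector space. Such a space has an orthonormal basis (\cite{BGR}, 2.4.4), so~$\Lambda_m$ is a finitely generated $k'^{\circ}$-module. The Hahn--Banach theorem holds for maps with values in the spherically complete space~$k'$. Together with multiplicativity, it gives
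\begin{equation}\label{eq:HB}
P\Lambda_{m+q}=c\,\Lambda_m \quad\text{for } P\in R_q,\ c\in k',\ |c|=\nu(P),\ m+q\le D.
\end{equation}

Consider the following forms of degree~$d$ over~$k'$: the forms $P/c$ with $P\in R_d$ and $|c|=\nu(P)>0$, and the forms $X_0^d+Q/c$ with $Q\in R_d$ and $|c|>\nu(Q)$. By~\eqref{eq:HB} and Nakayama's lemma, each of them maps~$\Lambda_D$ onto~$\Lambda_{D-d}$. Apply the proposition over~$k'$ to a finite spanning subfamily containing~$X_0^d$. The point $(z_i/z_0)_i$ shows that any finite number of the conditions
\[|P(x)|=\nu(P)\ \ (\nu(P)>0),\qquad |Q(x)|\le s\ \ (s>\nu(Q))\]
can be satisfied in~$\An$. These conditions are closed, and those with $Q=T_i$ confine~$x$ to a compact polydisc. Hence some point~$x$ satisfies all of them.

Assume that~$k$ is maximally complete. The inequalities attached to an orthogonal basis of $(k[\bT]_{\le d},\nu)$ imply the others, as in~\cite{Po}. So~$S_{\nu,d}$ is an affinoid space. It contains~$x$, which gives the assertion on sup-norms. Let $\eta_1,\dots,\eta_s$ be its Shilov boundary. If for each~$i$ there were $Q_i\in k[\bT]_{\le d}$ with $|Q_i(\eta_i)|<\nu(Q_i)$, then $|Q_1\cdots Q_s|$ would be larger at~$x$ than at every~$\eta_i$. This is impossible, so one of the~$\eta_i$ may replace~$x$.
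\end{proof}

\bigskip

We now set up the proof of the proposition. The constructions will be used again in the next section.

For fixed $n,d,r$, the proposition is a first-order sentence in the language of valued fields, since a finitely generated $\ko$-submodule of~$R_m^*$ has at most $\dim R_m$ generators. By A.~Robinson's theorem~\cite{Ro}, the theory of algebraically closed non-trivially valued fields is model-complete, and becomes complete once the characteristic and the residue characteristic are fixed. By compactness, a sentence that holds in mixed characteristic $(0,p)$ for all~$p$ also holds in residue characteristic~$0$. \emph{We may therefore assume that~$k$ is an algebraic closure of $K=\Q_p$ or of $K=\mathbf{F}_p(\!(t)\!)$.}

The graded pieces of $B=\ko[P_1,\dots,P_r]$ are free $\ko$-modules contained in those of~$R$. Hence $B\otimes\kt$ has dimension at most $n+1$. By Noether normalization and Nakayama's lemma, there are $\ko$-linear combinations $F_0,\dots,F_n$ of the~$P_j$ such that~$B$ is finite over $A=\ko[F_0,\dots,F_n]$. Then~$R$ is finite over $k[F_0,\dots,F_n]$, the~$F_i$ are algebraically independent, and
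\[F_i\Lambda_D\subset\Lambda_{D-d}.\]

Let~$\Omega$ be an algebraic closure of~$k(\bT)$ and let~$\cB$ be the integral closure of~$A$ in the graded domain $\Omega[X_0^{\Q}]$. It is graded by~$\Q_{\ge0}$, it contains the~$P_j$, and $\cB_0=\ko$. Each homogeneous $h\in\cB$ has powers $h^\delta\in\cB$ for all $\delta\in\Q_{>0}$. They are defined up to roots of unity, which will not matter.

For a $\ko$-module~$E$, we put $E_k=E\otimes k$ and endow it with the semi-norm
\[\|v\|=\inf\{|c| : c\in k^*,\ v/c \text{ lies in the image of } E\}.\]
Let~$Y$ be the set of extensions to $\operatorname{Frac}(\cB)$ of the Gauss absolute value of $k(F_0,\dots,F_n)$. Looking at minimal polynomials, we find
\[\forall b\in\cB_k,\ \|b\|=\max_{y\in Y}|b|_y.\]
This norm is power-multiplicative and takes its values in~$|k|$. Note that $R\subset\cB_k$.

\emph{It is enough to prove that $\|P_1\cdots P_r\|=1$.} Indeed, some $y\in Y$ then satisfies $|P_j|_y=1$ for all~$j$, and model-completeness provides the point~$z$.

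The following known result is the only deep ingredient.

\begin{theorem}[Hochster--Huneke, Bhatt]\label{thm:CM}
The sequence $F_0,\dots,F_n$ is regular, in any order, on the module $M=\cB_k/\cB$.
\end{theorem}

Let us explain how to extract this form from the literature. The ring~$\cB$ is the graded absolute integral closure of $K^\circ[F_0,\dots,F_n]$. If~$\varpi$ is a uniformizer of~$K$, the basic statement is
\[H^i_{(\varpi,F_0,\dots,F_n)}(\cB)=0\quad\text{for } i\le n+1.\]
For $K=\Q_p$, this is \cite{Bh2}, theorem~6.8. In characteristic~$p$, it is a variant over~$K^\circ$ of the graded theorem of~\cite{HH}, and may be checked degree by degree on the absolute integral closure~$\mathcal X^+$ of~$\mathbf P^n_{K^\circ}$. In negative degree, it is the vanishing of $H^i(R\Gamma_{(\varpi)}R\Gamma(\mathcal X^+,L^{-1}))$ for $i\le n$ and~$L$ ample on a finite cover (\cite{BMP}, corollary~3.7). In non-negative degree, it follows from $H^i(\mathcal X^+,\cO(q))=0$ for $i>0$. This holds by Frobenius and Serre vanishing if $q>0$, and by \cite{Bh1}, theorem~1.5, if $q=0$. In both characteristics, we get $H^i_{(F_0,\dots,F_n)}(M)=0$ for $i\le n$. So the Koszul complex of~$M$ is acyclic, and the theorem follows because~$M$ is non-negatively graded.

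\medskip

Let us introduce the graded modules
\[\cO=\cB[1/F_0]/(F_1,\dots,F_n)\quad\text{and}\quad H=H^{n+1}_{(F_0,\dots,F_n)}(\cB).\]
We write elements of~$H$ as \v Cech fractions. The map $\cO\to H$ given by
\[a\mapsto[a]=\frac{a}{F_1\cdots F_n}\]
lowers degrees by~$nd$. By local duality, $R_m^*$ is the part of degree $-m-n-1$ of $H^{n+1}_{(F_0,\dots,F_n)}(R)$, compatibly with the action of~$R$. It thus maps to~$H_k$.

\begin{lemma}\label{lem:norms}
Let $a\in\cO_k$ and $\xi\in H_k$ be homogeneous.
\begin{enumerate}[\it i)]
\item The map $\cB_k\to\cO_k$ is isometric in degrees $<d$.
\item We have $\|[a]\|=\dist(a,\cB_k)$. In particular, $\|[a]\|=\|a\|$ if $\deg a<0$.
\item We have $\dist(\xi,[\cO_k])=\max_{1\le i\le n}\|F_i\xi\|$.
\item If $\deg\xi<-(n+1)d$, then $\|\xi\|=\max_{0\le i\le n}\|F_i\xi\|$.
\item Every non-zero element of~$R_m^*$ has positive semi-norm in~$H_k$.
\end{enumerate}
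\end{lemma}
\begin{proof}
If a complex $E'\to E\to E''$ becomes exact after tensoring with $k/\ko$, then the semi-norm of the image of $v\in E_k$ is the distance from~$v$ to the image of~$E'_k$. Tensoring with $k/\ko$ amounts to replacing~$\cB$ by~$M$ in the definitions of~$\cO$ and~$H$.

By theorem~\ref{thm:CM}, $H\otimes k/\ko$ is the increasing union of the modules $M/(F_0^j,\dots,F_n^j)M$. The first of them is the submodule killed by $F_0,\dots,F_n$, and it lies in degrees $\ge-(n+1)d$. The submodule killed by $F_1,\dots,F_n$ is $\bar M[1/F_0]/\bar M$, where $\bar M=M/(F_1,\dots,F_n)M$. Moreover, $F_0$ is injective on~$\bar M$, and $\bar M=M$ in degrees~$<d$. This gives i)--iv), as well as
\begin{equation}\label{eq:dist}
\big\|J/(F_0\cdots F_n)^j\big\|=\dist\big(J,(F_0^j,\dots,F_n^j)\cB_k\big).
\end{equation}

For v), write the element as $J/(F_0\cdots F_n)^j$, with $J\in R$ homogeneous and outside the ideal $\mathfrak a=(F_0^j,\dots,F_n^j)R$. Choose~$N$ such that $\mathfrak b=(X_0^N,\dots,X_n^N)R\subset\mathfrak a$. Since $R/\mathfrak b$ is Gorenstein, there is a form~$\Delta$ with $\Delta\mathfrak a\subset\mathfrak b$ and $\Delta J\equiv(X_0\cdots X_n)^{N-1}$ modulo~$\mathfrak b$. If~\eqref{eq:dist} vanished, $(X_0\cdots X_n)^{N-1}$ would be at distance~$0$ from $\mathfrak b\cB_k$.

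Now replace the~$F_i$ by the~$X_i$ in the whole construction. This does not change~$\cB_k$. In each degree it gives an equivalent norm, because a non-zero multiple of each~$X_i$ lies in~$\cB$ and a non-zero multiple of each~$F_i$ lies in $\ko[X_0,\dots,X_n]$. Formula~\eqref{eq:dist} for the new norm, with $j=N$, says that $1/(X_0\cdots X_n)$ has semi-norm~$0$. With $j=1$, it says that this class has semi-norm~$1$, a contradiction.
\end{proof}

We now view the~$\Lambda_m$ as submodules of~$H_k$. For a finitely generated $\ko$-submodule~$\Lambda$ of~$H_k$, we denote by $\|\Lambda\|$ the largest semi-norm of its elements.

\begin{proof}[Proof of proposition~\ref{prop:general}]
The module~$\Lambda_D$ lies in degree $-(n+1)d-1$. If $w\in\cB$ is homogeneous of degree $<1$, lemma~\ref{lem:norms}~iv) gives $\|w\Lambda_D\|\le\|w\Lambda_{D-d}\|$. So, if $\delta>0$ is rational and $\deg w+d\delta<1$, we have
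\[\|w\Lambda_{D-d}\|=\|wP_j\Lambda_D\|\le\|wP_j^\delta\Lambda_D\|\le\|wP_j^\delta\Lambda_{D-d}\|.\]
Take $\delta<1/(rd)$ and apply this for $j=1,\dots,r$ in turn, starting from $w=1$. We get
\[\|\Lambda_{D-d}\|\le\|P_1\cdots P_r\|^\delta\,\|\Lambda_{D-d}\|.\]
Since $\|\Lambda_{D-d}\|>0$ by lemma~\ref{lem:norms}~v), we conclude that $\|P_1\cdots P_r\|=1$.
\end{proof}

\section{Approximation over an algebraically closed field}

We now determine the exact degree that is needed over an algebraically closed field.

\begin{theorem}\label{thm:closed}
If~$k$ is algebraically closed, theorem~\ref{thm:general} holds with $D=\max(d,n(d-1))$.
\end{theorem}

We call a linear form \emph{primitive} if the maximum of the absolute values of its coefficients is~$1$.

\begin{proposition}\label{prop:closed}
Let~$k$ be an algebraically closed non-trivially valued field, let $n,d\ge2$ and let $D=n(d-1)$. For $D-d\le m\le D$, let $\Lambda_m\subset R_m^*$ be a non-zero finitely generated $\ko$-module. Assume that $\ell\Lambda_m=\Lambda_{m-1}$ for every primitive linear form~$\ell$ and $D-d<m\le D$. Let $P_1,\dots,P_r$ span~$R_d$, include $X_0^d,\dots,X_n^d$, and satisfy $P_j\Lambda_D=\Lambda_{D-d}$. Then there exists $z\in k^{n+1}$ such that $|P_j(z)|=1$ for all~$j$.
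\end{proposition}

\begin{proof}[Proof of theorem~\ref{thm:closed}, assuming the proposition]
Only the existence of~$x$ needs a new argument. The case $d=1$ is theorem~\ref{thm:general}. The case $n=1$ follows from it by factoring polynomials. We assume $n,d\ge2$ and argue by induction on~$n$.

We first extend~$\nu$ to an algebraically closed, maximally complete field~$k'$ with $|k'|=\R_+$. If~$k$ is non-trivially valued, let~$k'$ be its metric ultrapower along a non-principal ultrafilter on~$\mathbf N$, and take the limit of~$\nu$ along the ultrafilter. If~$k$ is trivially valued, take $k'=k(\!(t^{\R})\!)$ and set $\nu(\sum P_\gamma t^\gamma)=\max\nu(P_\gamma)2^{-\gamma}$. Since~$\nu$ takes finitely many values on $k[\bT]_{\le D}$, the usual proof of Gauss's lemma shows that this is a truncated point. So we may assume that $k=k'$.

If~$\nu$ vanishes on a polynomial of degree~$1$, we may assume that it is~$T_n$. Then $\nu(P)$ only depends on~$P$ modulo~$T_n$, and the induction hypothesis applies. Otherwise, after an affine change of coordinates, $X_0,\dots,X_n$ is an orthonormal basis of $(R_1,\nu)$. By~\eqref{eq:HB}, the hypotheses of the proposition are satisfied, and we conclude as in the proof of theorem~\ref{thm:general}.
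\end{proof}

\bigskip

Let us prove the proposition. It is again a first-order sentence, so we may keep the field~$k$ and all the constructions of the previous section. Now $X_i\in\cB$ for all~$i$. The module~$\Lambda_D$ lies in degree $-nd-1$, and~$\Lambda_{D-1}$ in degree~$-nd$. We put
\[g=\|\Lambda_{D-1}\|>0\]
and call an element \emph{small} if its semi-norm is $<g$. Note that $\|\Lambda_{D-d}\|\le g$, because $\Lambda_{D-d}=X_0^{d-1}\Lambda_{D-1}$.

We assume that $\|P_1\cdots P_r\|<1$ and look for a contradiction. Small powers of~$P_1\cdots P_r$ then make~$\Lambda_{D-1}$ small. We will show that the factors can be removed one at a time, until~$\Lambda_{D-1}$ itself is small.

We begin by choosing coordinates. The elements of~$Y$ have finitely many restrictions to $k(X_0,\dots,X_n)$, and~$\kt$ is infinite. After a change of variables in $\mathrm{GL}_{n+1}(\ko)$, we may thus assume that $|X_i|_y\le|X_0|_y$ for all~$i$ and all $y\in Y$. For each restriction at which some primitive linear form has absolute value $<1$, pick one such form. Let~$h_0$ be the product of these forms and of~$X_0$. Then
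\begin{equation}\label{eq:h0}
|h_0|_y=1\ \Longrightarrow\ |\ell|_y=1\ \text{ for every primitive }\ell.
\end{equation}
From now on, $h$ denotes a subproduct of $h_0P_1\cdots P_r$, whose factors are the chosen linear forms and the~$P_j$. We will also need the ring $\cO'=\cB[1/F_0]/(F_1,\dots,F_n)^2$, of which~$\cO$ is a quotient. Its part of degree~$0$ is integral over~$\ko$.

\begin{lemma}\label{lem:choice}
After a change of $F_0,\dots,F_n$ in $\mathrm{GL}_{n+1}(\ko)$, the following holds.
\begin{enumerate}[\it i)]
\item The form~$X_0$ is invertible in~$\cO'_k$, and $t_i=X_i/X_0$ satisfies $\|t_i\|\le1$.
\item There are $\theta\in(0,1)$ and idempotents $e_h\in\cO'_0$, with $e_{hh'}=e_he_{h'}$, such that~$h$ is invertible in $e_h\cO'$ and $\|h^\delta(1-e_h)\|\le\theta^\delta$ for all $\delta\in\Q_{>0}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The coefficients of the minimal polynomial of $X_i/X_0$ over $k(F_0,\dots,F_n)$ have Gauss norm at most~$1$. Hence there is a homogeneous $s\in A$ of norm~$1$ such that $sX_i/X_0\in\cB$ for all~$i$.

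Let~$f$ be one of our factors and let $f^m+c_1f^{m-1}+\dots+c_m=0$ be its minimal equation, with $c_i\in A$ homogeneous and $c_0=1$. Let~$j$ be the largest index with $\|c_j\|=1$ and put $u=f^j+c_1f^{j-1}+\dots+c_j$. Then $\|fu\|<1$ and $c_j\in(f,u)$.

After a general linear change, $s$ and the finitely many elements~$c_j$ so obtained are each congruent, modulo $(F_1,\dots,F_n)$, to a unit of~$\ko$ times a power of~$F_0$. They are then invertible in~$\cO'$. It follows that $X_i\in X_0\cO'$, which gives~i) since~$F_0$ is invertible.

Moreover, $f$ and~$u$ generate the unit ideal of~$\cO'$, and their product vanishes modulo the maximal ideal of~$\ko$. Since~$\cO'_0$ is integral over the henselian ring~$\ko$, there is an idempotent~$e_f$ such that~$f$ is invertible in $e_f\cO'$ and~$u$ is invertible in $(1-e_f)\cO'$. Then $\|f^\delta(1-e_f)\|\le\|fu\|^\delta$. We define~$e_h$ as the product of the idempotents attached to the factors of~$h$.
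\end{proof}

We write $e'_h=1-e_h$, and $t_\ell=\ell/X_0$ for a linear form~$\ell$.

We will use Hopf's lemma (see \cite{ACGH}, chapter~III) in the following form. Let $U,U'$ be finite-dimensional $\kt$-vector spaces and let $\varphi_\ell\colon U\to U'$ depend linearly on $\ell\in\kt^{n+1}$. \emph{If~$\varphi_\ell$ is surjective for all $\ell\ne0$, and one of these surjections has a kernel of dimension at most~$1$, then $U'=0$.} Indeed, the kernel of $\kt^{n+1}\otimes U'^*\to U^*$ contains no non-zero pure tensor. If $U'\ne0$, the dimension of the Segre variety gives $\dim U\ge\dim U'+n$, whereas $n\ge2$.

\begin{lemma}\label{lem:linear}
Every primitive linear form~$\ell$ has norm~$1$ in~$\cB_k$.
\end{lemma}
\begin{proof}
Otherwise $\Lambda_{D-d}=\ell^{d-1}\Lambda_{D-1}$ consists of small elements. By lemma~\ref{lem:norms}~iii), each $\xi\in\Lambda_D$ is then, up to a small element, of the form~$[a]$ with $\deg a=-1$.

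Let~$V$ be the $\kt$-vector space of elements of~$H_k$ of semi-norm at most~$g$, modulo the small ones. Let $U'\ne0$ be the image of~$\Lambda_{D-1}$ in~$V$, and let~$U$ be the image of~$\Lambda_D$ in~$V^{n+1}$ under $\xi\mapsto(X_i\xi)_i$. Every primitive linear form induces a surjection $U\to U'$.

If~$X_0\xi$ is small, lemma~\ref{lem:norms}~ii) shows that $X_0a-c$ is small for some $c\in k$. Then $X_i\xi-c[t_i]$ is small for all~$i$. So the elements of the kernel of the surjection induced by~$X_0$ are classes of multiples of the single vector $([t_i])_i$. This kernel has dimension at most~$1$, which contradicts Hopf's lemma.
\end{proof}

\begin{definition}
Let $\delta\in\Q_{>0}$. An element~$v$ of~$H_k$ is \textbf{$(h,\delta)$-negligible} if $\|v\|<g\theta^{-\delta}$ and $h^\delta v$ is small. It is \textbf{$h$-null} if it is $(h,\delta)$-negligible for every~$\delta$.
\end{definition}

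Negligibility is preserved by sums, by multiplication by~$\cB$, and by increasing~$\delta$. We may therefore restrict to arbitrarily small~$\delta$, and we always assume that $2\delta\deg(h_0P_1\cdots P_r)<1$. By lemma~\ref{lem:choice}~ii), if $a\in e'_h\cO_k$ and $\|a\|<g\theta^{-\delta}$, then~$[a]$ is $(h,\delta)$-negligible.

\begin{lemma}\label{lem:division}
Let $\xi\in H_k$ have degree $-nd-1$. Assume that $\|X_i\xi\|<g\theta^{-\delta}$ for $0\le i\le n$ and that $F_i\xi$ is $(h,\delta)$-negligible for $1\le i\le n$. Then there is $a\in\cO_k$ of degree~$-1$ such that $\|X_0a\|<g\theta^{-\delta}$ and $\xi-[a]$ is $(h,2\delta)$-negligible.
\end{lemma}
\begin{proof}
Put $\sigma=g\theta^{-\delta}$. By lemma~\ref{lem:norms}~iii), there is~$a_1$ such that $\xi'=\xi-[a_1]$ satisfies $\|\xi'\|<\sigma$. Then $\|[X_ia_1]\|<\sigma$, so there are $c_i\in k$ with $\|X_ia_1-c_i\|<\sigma$.

Suppose that $|c_0|\ge\sigma$. Then $\|t_1-c_1/c_0\|<1$. So $X_1-(c_1/c_0)X_0$ is primitive and has semi-norm $<1$ in~$\cO_k$, hence in~$\cB_k$ by lemma~\ref{lem:norms}~i). This contradicts lemma~\ref{lem:linear}. Therefore $\|X_0a_1\|<\sigma$.

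The elements $F_ih^\delta\xi'=h^\delta F_i\xi$ are small for $1\le i\le n$. So there is~$a_2$ such that $h^\delta\xi'-[a_2]$ is small. Since $\deg a_2<0$, we have $\|a_2\|=\|[a_2]\|<\sigma$. Put $a=a_1+h^{-\delta}e_ha_2$. Then $\|X_0a\|<\sigma$ and $\|\xi-[a]\|<\sigma$. Finally, $h^{2\delta}(\xi-[a])$ is equal, up to a small element, to $[h^\delta e'_ha_2]$, which is small.
\end{proof}

The next lemma shows that the component~$e_ha$ may be chosen independently of~$\delta$. It allows for a correction term~$\rho_\delta$, which will be needed to remove the factors~$P_j$.

\begin{lemma}\label{lem:rigid}
Let $\xi\in\Lambda_D$. Assume given, for all sufficiently small~$\delta$, an element $\rho_\delta\in H_k$ of degree $-nd-1$ such that
\begin{enumerate}[\it a)]
\item the elements $X_i\rho_\delta$ $(0\le i\le n)$ and $F_i(\xi-\rho_\delta)$ $(1\le i\le n)$ are $(h,\delta)$-negligible;
\item for $\delta'\le\delta$, the element $h^\delta(\rho_\delta-\rho_{\delta'})$ belongs to $[e'_h\cO_k]$ up to a small element.
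\end{enumerate}
Then there is $a\in e_h\cO_k$ of degree~$-1$ such that
\begin{equation}\label{eq:rep}
\|X_0a\|\le g\quad\text{and}\quad \ell\xi-[\ell a]\text{ is $h$-null for every primitive }\ell.
\end{equation}
Moreover, for all sufficiently small~$\delta$, there is $a'_\delta\in e'_h\cO_k$ of degree~$-1$ such that $\|X_0a'_\delta\|<g\theta^{-\delta}$ and $\xi-\rho_\delta-[a+a'_\delta]$ is $(h,2\delta)$-negligible.
\end{lemma}
\begin{proof}
Apply lemma~\ref{lem:division} to $\xi-\rho_\delta$ to get an element~$a_\delta$. For $\delta'\le\delta$, condition~b) provides $a''\in e'_h\cO_k$ such that $[h^{2\delta}(a_\delta-a_{\delta'})-a'']$ is small. The element in brackets has negative degree, so it is itself small. Multiplying by $h^{-2\delta}e_h$, we find that $e_h(a_\delta-a_{\delta'})$ is small.

Fix~$\delta_0$ and put $a=e_ha_{\delta_0}$ and $a'_\delta=e'_ha_\delta$. The last assertion follows. We also get $\|X_0a\|<g\theta^{-\delta}$ for all small~$\delta$, hence $\|X_0a\|\le g$. Finally,
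\[\ell\xi-[\ell a]=\ell\,(\xi-\rho_\delta-[a+a'_\delta])+\ell\rho_\delta+[t_\ell X_0a'_\delta],\]
and the three terms are $(h,2\delta)$-negligible.
\end{proof}

We next describe the elements~$\beta$ of degree~$0$ for which~$[\beta]$ is $h$-null. Let~$\cE$ be a finitely generated $k$-subalgebra of the part of degree~$0$ of $e_h\cO_k$, with unit~$e_h$, that contains the~$e_ht_i$. It is finite-dimensional. For $s>0$, put
\[\cE(s)=\{\beta\in\cE:\|\beta\|\le s\}/\{\beta\in\cE:\|\beta\|<s\}.\]
Let $N(s)\subset\cE(s)$ be the set of classes of those~$\beta$ that satisfy $\|[h^\delta\beta]\|<s$ for all~$\delta$. By lemma~\ref{lem:norms}~ii), this condition means that $\dist(h^\delta\beta,\cB_k)<s$. The space~$\cE(1)$ is a finite-dimensional $\kt$-algebra, and~$\cE(g)$ is a module over it.

\begin{lemma}\label{lem:N}
The space~$N(1)$ is spanned by orthogonal idempotents $\varepsilon_1,\dots,\varepsilon_m$ of~$\cE(1)$ with sum~$1$. Either $N(g)=0$, or $N(g)=cN(1)$ for some $c\in k$ with $|c|=g$.
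\end{lemma}
\begin{proof}
The space~$N(1)$ contains the unit, since $\|h^\delta e_h-h^\delta\|<1$. It is stable under products, since $h^\delta\beta\beta'=(h^{\delta/2}\beta)(h^{\delta/2}\beta')$.

Let~$\beta$ represent a non-zero element of~$N(s)$, and choose $b\in\cB_k$ homogeneous with $\|h^\delta\beta-b\|<s$. As~$h$ is invertible in~$e_h\cO$, we have $\|h^\delta\beta\|=s$. So $\|b\|=s$ by lemma~\ref{lem:norms}~i), and $s\in|k|$. This gives the assertion on~$N(g)$.

Take $s=1$ and let $j\ge1$. Choose~$\delta$ so small that $\deg b^j<d$. Then~$b^j$ has norm~$1$ in~$\cB_k$, hence in~$\cO_k$, and therefore $\|\beta^j\|=1$. Thus~$N(1)$ is a finite reduced algebra over the algebraically closed field~$\kt$.
\end{proof}

\begin{lemma}\label{lem:hopf}
Assume that, for every $\xi\in\Lambda_D$, there is $a\in e_h\cO_k$ of degree~$-1$ satisfying~\eqref{eq:rep}. Then~$\Lambda_{D-1}$ is $h$-null.
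\end{lemma}
\begin{proof}
Choose such an element~$a$ for each member of a finite generating family of~$\Lambda_D$. Take~$\cE$ containing the elements~$X_0a$, and let $U\subset\cE(g)$ be the span of their classes.

The map $\beta\mapsto[\beta]$ embeds $\cE(g)/N(g)$ into the quotient of $\{v\in H_k:\|v\|\le g\}$ by the $h$-null elements. By~\eqref{eq:rep}, it sends the image of~$t_\ell U$ onto the image of $\ell\Lambda_D=\Lambda_{D-1}$. So the image~$U'$ of~$t_\ell U$ in $\cE(g)/N(g)$ does not depend on the primitive form~$\ell$.

For each~$j$, multiplication by~$t_\ell$ thus gives a linear family of surjections $\varepsilon_jU\to\varepsilon_jU'$. For $\ell=X_0$, the kernel lies in $\varepsilon_jN(g)$, which has dimension at most~$1$ by lemma~\ref{lem:N}. Hopf's lemma gives $\varepsilon_jU'=0$ for all~$j$. Hence $U'=0$.
\end{proof}

\begin{lemma}\label{lem:unique}
Assume that~$h$ contains all the factors of~$h_0$. Let $a\in e_h\cO_k$ have degree~$-1$ and satisfy $\|X_0a\|\le g$. If~$[\ell a]$ is $h$-null for every primitive~$\ell$, then~$a$ is small.
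\end{lemma}
\begin{proof}
Since~$X_0$ is invertible in~$e_h\cO$, the element $\beta=X_0a$ has the same semi-norm as~$a$. Suppose that $\|\beta\|=g$, and take~$\cE$ containing~$\beta$. The classes of~$\beta$ and~$t_1\beta$ lie in~$N(g)$, and $\varepsilon_j\beta\ne0$ for some~$j$. By lemma~\ref{lem:N}, we have $\varepsilon_jt_1\in\kt\varepsilon_j$. So $\varepsilon_jt_\ell=0$ for some primitive~$\ell$.

Lift~$\varepsilon_j$ to $\varepsilon\in\cE$ and choose $b\in\cB_k$ homogeneous with $\|h^\delta\varepsilon-b\|<1$. In~$\cO_k$, we have $\|b\|=\|h^\delta b\|=1$ and $\|\ell b\|<1$. These elements have degree $<2\le d$, so the same holds in~$\cB_k$. Hence there is $y\in Y$ with $|h|_y=|b|_y=1$ and $|\ell|_y<1$. This contradicts~\eqref{eq:h0}.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:closed}]
Since $\|P_1\cdots P_r\|<1$, the module~$\Lambda_{D-1}$ is $h$-null for $h=h_0P_1\cdots P_r$. It is not $1$-null, by definition of~$g$. We reach a contradiction by removing first the~$P_j$, then the factors of~$h_0$.

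\smallskip
\emph{Removing a linear factor.} Assume that~$\Lambda_{D-1}$ is $h\ell$-null. Since $h^\delta\ell^{d-1}$ is a multiple of $(h\ell)^\delta$ in~$\cB$, the module $\Lambda_{D-d}=\ell^{d-1}\Lambda_{D-1}$ is $h$-null. So lemma~\ref{lem:rigid} applies to each $\xi\in\Lambda_D$ with $\rho_\delta=0$. By lemma~\ref{lem:hopf}, $\Lambda_{D-1}$ is $h$-null.

\smallskip
\emph{Removing a factor $P=P_j$.} Assume that~$h$ contains the factors of~$h_0$ and that~$\Lambda_{D-1}$ is $hP$-null. Then $\Lambda_{D-d}=X_0^{d-1}\Lambda_{D-1}$ is also $hP$-null.

Let $\zeta\in\Lambda_D$. Apply lemma~\ref{lem:rigid} to~$\zeta$ and~$hP$, with $\rho_\delta=0$, to get~$a$ and~$a'_\delta$. Each~$\ell\zeta$ is $hP$-null, hence so is~$[\ell a]$, and~$a$ is small by lemma~\ref{lem:unique}. Thus $\zeta-[a'_\delta]$ is $(hP,2\delta)$-negligible.

Put $c_\delta=e'_hPa'_\delta$. The remaining part $e_hPa'_\delta=Pe'_P\,e_ha'_\delta$ has semi-norm less than $\theta\cdot g\theta^{-\delta}\le g$, because~$X_0$ is invertible in~$e_h\cO$. Since $h^{2\delta}P$ is a multiple of $(hP)^{2\delta}$, we obtain
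\begin{equation}\label{eq:c1}
P\zeta-[c_\delta]\text{ is $(h,2\delta)$-negligible}\quad\text{and}\quad\|X_0c_\delta\|<g\theta^{-\delta}.
\end{equation}
For $\delta'\le\delta$, the element $(hP)^{2\delta}(a'_\delta-a'_{\delta'})$ has negative degree and small image in~$H_k$, so it is small. Hence
\begin{equation}\label{eq:c2}
h^{2\delta}(c_\delta-c_{\delta'})\text{ is small in }\cO_k.
\end{equation}

Now let $\xi\in\Lambda_D$. For $1\le i\le n$, write $F_i\xi=P\zeta_i$ with $\zeta_i\in\Lambda_D$, and let~$c_{i,\delta}$ be attached to~$\zeta_i$ as above. Lift~$c_{i,\delta}$ to $\gamma_{i,\delta}\in e'_h\cO'_k$ with $\|X_0\gamma_{i,\delta}\|<g\theta^{-\delta}$. The map $\gamma\mapsto\gamma/(F_i\cdot F_1\cdots F_n)$ from~$\cO'$ to~$H$ is well defined. For $1\le l\le n$, it sends~$F_l\gamma$ to~$[\gamma]$ if $l=i$, and to~$0$ otherwise. Put
\[\rho_{2\delta}=\sum_{i=1}^n\frac{\gamma_{i,\delta}}{F_i\cdot F_1\cdots F_n}.\]

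Let us check the hypotheses of lemma~\ref{lem:rigid} for~$\xi$ and~$h$. We have $F_i(\xi-\rho_{2\delta})=P\zeta_i-[c_{i,\delta}]$, which is $(h,2\delta)$-negligible by~\eqref{eq:c1}. The element $X_l\gamma_{i,\delta}=t_lX_0\gamma_{i,\delta}$ lies in $e'_h\cO'_k$ and has semi-norm $<g\theta^{-\delta}$. So $X_l\rho_{2\delta}$ is $(h,2\delta)$-negligible too, which proves~a). By~\eqref{eq:c2}, $h^{2\delta}(\gamma_{i,\delta}-\gamma_{i,\delta'})$ is the sum of a small element and an element of $(F_1,\dots,F_n)e'_h\cO'_k$, which proves~b).

Lemmas~\ref{lem:rigid} and~\ref{lem:hopf} now show that~$\Lambda_{D-1}$ is $h$-null.
\end{proof}

\bigskip

It remains to see that the degree cannot be lowered. There is nothing to prove when $D=d$.

\begin{theorem}\label{thm:sharp}
Assume that~$k$ is algebraically closed and that $n(d-1)>d$. There is a truncated point of degree $n(d-1)-1$ that agrees with no point of~$\An$ on $k[\bT]_{\le d}$.
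\end{theorem}
\begin{proof}
Note that $n,d\ge2$. We claim that there are forms $f_1,\dots,f_n$ of degree~$d$ over~$\kt$, with finitely many common zeros in~$\mathbf P^n$, such that in $C=\kt[X_0,\dots,X_n]/(f_1,\dots,f_n)$ the product of two non-zero forms of total degree $<n(d-1)$ is non-zero. This is a constructible condition. So we may check it at the geometric generic point of the space of $n$-tuples, where the zero scheme~$Z$ consists of~$d^n$ reduced points.

We use the classical uniform position argument, which we recall in order to cover all characteristics. The variety of tuples with one marked zero is a vector bundle over~$\mathbf P^n$. The variety of tuples with two distinct marked zeros is a vector bundle over the variety of pairs of distinct points. Both are irreducible, so the Galois group of~$Z$ is $2$-transitive.

Next, some tuple has one double zero and $d^n-2$ simple zeros. To see this, take for $f_2,\dots,f_n$ separable polynomials of degree~$d$ in $T_2,\dots,T_n$ respectively. Take $f_1=q(T_1)+\lambda\cdot(cT_1+c')$. Here~$q$ has degree~$d$ with one double root and $d-2$ simple roots, $\lambda$ is an affine function of $T_2,\dots,T_n$ vanishing at exactly one common zero of $f_2,\dots,f_n$, and $c,c'$ are general. Over the strict henselization at this tuple, the smooth incidence variety splits into $d^n-2$ sections and one irreducible component of degree~$2$. So the Galois group contains a transposition, and it is the full symmetric group.

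Put $\chi(a)=\dim C_a$. Some $\chi(a)$ points of~$Z$ impose independent conditions on~$C_a$, hence any $\chi(a)$ points do. A non-zero element of~$C_a$ therefore has fewer than~$\chi(a)$ zeros in~$Z$. The Hilbert series of~$C$ is $(1+t+\dots+t^{d-1})^n/(1-t)$. By the symmetry of its numerator, $\chi(a)+\chi(b)\le d^n$ whenever $a+b<n(d-1)$. This proves the claim.

Lift the~$f_i$ to forms~$G_i$ over~$\ko$. Since the~$f_i$ form a regular sequence, the graded pieces of $\ko[X_0,\dots,X_n]/(G_1,\dots,G_n)$ are free. Taking them as unit balls, we get semi-norms~$\nu$ on the~$R_m$. By the claim, they define a truncated point of degree $n(d-1)-1$. It vanishes on the~$G_i$ and is a norm on~$R_1$. A point of~$\An$ agreeing with it on $k[\bT]_{\le d}$ would lie in the finite set defined by the~$G_i$. It would be $k$-rational, so a polynomial of degree~$1$ would vanish at it, a contradiction.
\end{proof}

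\begin{remark}
Theorem~\ref{thm:closed} fails over general fields. Take $n=d=2$ and~$k=\Q$ with the trivial absolute value. Let~$I$ be the span of $T_2-T_1^2$ and $T_2^2-2T_1$. The base points of this pencil are the origin and three conjugate points. Its three singular members are permuted transitively by the Galois group, so none is rational. Hence the function equal to~$0$ on~$I$ and to~$1$ elsewhere is a truncated point of degree~$2$. It does not come from a point, since a prime ideal containing~$I$ contains~$T_1$ or $T_1T_2-2$.
\end{remark}

\section{Definable types}

We finish with some consequences. Put $D(d)=\max(d,n(d-1))$ if~$k$ is algebraically closed, and $D(d)=(n+1)(d-1)+1$ otherwise. Let~$\mathcal D_d$ be the set of restrictions to $k[\bT]_{\le d}$ of truncated points of degree~$D(d)$. Its definition only involves a finite-dimensional space of polynomials. The first part of the next result is a counterpart in all dimensions of \cite{Po}, corollary~1.3.

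\begin{corollary}
The restriction maps $\An\to\mathcal D_d$ are surjective and induce a bijection
\[\An\to\varprojlim_{d\ge1}\mathcal D_d.\]
If~$k$ is maximally complete, a semi-norm on $k[\bT]_{\le d}$ is the sup-norm on a non-empty compact subset of~$\An$ if, and only if, it is the maximum of finitely many elements of~$\mathcal D_d$.
\end{corollary}
\begin{proof}
Surjectivity is given by theorems~\ref{thm:general} and~\ref{thm:closed}. A compatible family of elements of the~$\mathcal D_d$ is a multiplicative semi-norm on~$k[\bT]$, whence the bijection. The last assertion follows from surjectivity and \cite{Po}, corollary~2.4.
\end{proof}

For the trivial absolute value, we obtain a statement about prime ideals.

\begin{corollary}
Let~$k$ be any field and let~$I$ be a subspace of $k[\bT]_{\le D(d)}$ that does not contain~$1$. Assume that, whenever $\deg P+\deg Q\le D(d)$, we have $PQ\in I$ if, and only if, $P\in I$ or $Q\in I$. Then there is a prime ideal~$\mathfrak p$ of~$k[\bT]$ with $\mathfrak p\cap k[\bT]_{\le d}=I\cap k[\bT]_{\le d}$.
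\end{corollary}
\begin{proof}
Apply the theorems to the function equal to~$0$ on~$I$ and to~$1$ elsewhere, and take the kernel of the resulting point.
\end{proof}

\begin{remark}
W.~Simmons and H.~Towsner~\cite{ST} study a related question. They show that a proper ideal generated in degree~$d$, and prime up to degree $(2nd)^{n^32^{6n^2}}$, is itself prime. Their conclusion is stronger than ours, so the two bounds should not be compared directly.
\end{remark}

Finally, let~$L$ be an algebraically closed field with a non-trivial valuation of arbitrary rank. By a \emph{definable semi-norm} on $L[\bT]_{\le m}$, we mean a map of the form $P\mapsto\max_j|\lambda_j(P)|$, for finitely many linear forms~$\lambda_j$. These correspond to the semi-lattices of \cite{HL}, \S~5.1. A stably dominated type on affine $n$-space induces such a semi-norm in each degree.

\begin{corollary}
Let $D=\max(d,n(d-1))$. A definable semi-norm on $L[\bT]_{\le d}$ is induced by a stably dominated type if, and only if, it extends to a definable semi-norm~$\nu$ on $L[\bT]_{\le D}$ such that $\nu(1)=1$ and $\nu(PQ)=\nu(P)\nu(Q)$ whenever $\deg P+\deg Q\le D$.
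\end{corollary}
\begin{proof}
Here the type may be defined over an extension of~$L$. The first condition is then definable without parameters, by strict pro-definability (\cite{HL}, \S\S~3.1 and~5.1). The second is visibly definable, and it follows from the first by model-completeness.

By Robinson's theorem, it is enough to prove the converse in one field for each pair of characteristics. Choose it maximally complete, with $|L|=\R_+$. Theorem~\ref{thm:closed} then provides a point of the Berkovich space. Over such a field, this point is a stably dominated type by~\cite{HL} (see also \cite{Po}, \S~3).
\end{proof}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths, J.~Harris, \emph{Geometry of algebraic curves, I}, Springer, 1985.

\bibitem[Be]{Be} V.~Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, American Mathematical Society, 1990.

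\bibitem[Bh1]{Bh1} B.~Bhatt, Derived splinters in positive characteristic, \emph{Compos. Math.} 148 (2012).

\bibitem[Bh2]{Bh2} B.~Bhatt, Cohen--Macaulayness of absolute integral closures, arXiv:2008.08070.

\bibitem[BMP+]{BMP} B.~Bhatt, L.~Ma, Z.~Patakfalvi, K.~Schwede, K.~Tucker, J.~Waldron, J.~Witaszek, Globally $+$-regular varieties and the minimal model program for threefolds in mixed characteristic, \emph{Publ. Math. IH\'ES} 138 (2023).

\bibitem[BGR]{BGR} S.~Bosch, U.~G\"untzer, R.~Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.

\bibitem[EL]{EL} L.~Ein, R.~Lazarsfeld, A geometric effective Nullstellensatz, \emph{Invent. Math.} 137 (1999).

\bibitem[HLS]{HLS} C.~Hacon, A.~Lamarche, K.~Schwede, Global generation of test ideals in mixed characteristic and applications, arXiv:2106.14329.

\bibitem[HH]{HH} M.~Hochster, C.~Huneke, Infinite integral extensions and big Cohen--Macaulay algebras, \emph{Ann. of Math.} 135 (1992).

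\bibitem[Hr]{Hr} E.~Hrushovski, Imaginaries and definable types in algebraically closed valued fields, arXiv:1403.7326.

\bibitem[HL]{HL} E.~Hrushovski, F.~Loeser, \emph{Non-Archimedean tame topology and stably dominated types}, Annals of Mathematics Studies 192, 2016.

\bibitem[Po]{Po} J.~Poineau, Polynomial approximation of Berkovich spaces and definable types, arXiv:1204.3417.

\bibitem[Ro]{Ro} A.~Robinson, \emph{Complete theories}, North-Holland, 1956.

\bibitem[ST]{ST} W.~Simmons, H.~Towsner, Explicit polynomial bounds on prime ideals in polynomial rings over fields, arXiv:1808.04805.

\end{thebibliography}

\end{document}
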